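\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\medskip}
\newcommand{\induce}[2]{#1\langle #2\rangle}

\title{Supereulerian digraphs below the Chv\'atal--Erd\H{o}s bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf supereulerian} if it has a spanning closed trail. Let $\lambda$ denote its arc-connectivity and $\alpha_2$ the largest order of an induced subdigraph without $2$-cycles. We first show that every strong digraph with $\lambda\geq \alpha_2-1$ is supereulerian. We then determine, for every $a\geq 4$, all non-supereulerian digraphs with $\alpha_2=a$ and $\lambda\geq a-2$. This solves a problem of Liu and Zhou, who treated the case $a=4$.

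We also prove that, for every fixed $d$, supereulerian digraphs can be recognized in polynomial time among the strong digraphs with $\lambda\geq\alpha_2-d$. In contrast, for every $\varepsilon>0$, the problem is NP-complete when $\alpha_2-\lambda\leq\lambda^{\varepsilon}$. Our main tool is a good characterization of when a union of arc-disjoint cycles can enter each of several pairwise non-adjacent strong subdigraphs.

\medskip
\noindent{\bf Keywords:} Arc-connectivity, Eulerian subdigraph, Chv\'atal--Erd\H{o}s condition, submodular function, polynomial algorithm.
\end{abstract}

\section{Introduction}

A digraph $D$ is {\bf supereulerian} if some closed trail of $D$ contains all its vertices. We write $\lambda(D)$ for the arc-connectivity of $D$ and $\alpha(D)$ for its independence number. We write $\alpha_2(D)$ for the maximum size of a set of vertices containing no $2$-cycle. Both $\alpha$ and $\alpha_2$ extend the independence number of graphs, and both have been used in directed versions of the following classical result.

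\begin{theorem}[Chv\'atal and Erd\H{o}s~\cite{CE}]
A graph of order at least $3$ is hamiltonian if its connectivity is at least its independence number.
\end{theorem}

Jackson~\cite{J} proved that a digraph is hamiltonian when its connectivity is large enough in terms of $\alpha_2$; see the survey~\cite{JO}. For closed trails, Bang-Jensen and Thomass\'e conjectured that $\lambda(D)\geq\alpha(D)$ is sufficient. Bang-Jensen and Maddaloni~\cite{BM} verified this for several classes, including semicomplete multipartite digraphs.

We are concerned with digraphs whose arc-connectivity is smaller than $\alpha_2$. Liu, Zhao, Yang and Lai characterized the supereulerian digraphs with $\alpha_2=3$ (see~\cite{LZ}). Liu and Zhou~\cite{LZ} did so for the $2$-arc-strong digraphs with $\alpha_2=4$, and they asked for the general picture.

\begin{problem}[Liu and Zhou~{\cite[Problem 2]{LZ}}]\label{prob}
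For each $a\geq 5$, characterize the non-supereulerian digraphs $D$ with $\alpha_2(D)=a$ and $\lambda(D)\geq a-2$. Is every strong digraph with $\alpha_2(D)=a$ and $\lambda(D)\geq a-1$ supereulerian?
\end{problem}

We solve both parts. The second has a short positive answer, given in Section~\ref{sec:sym}.

\begin{theorem}\label{thm:minus1}
Every strong digraph $D$ with $\lambda(D)\geq\alpha_2(D)-1$ is supereulerian.
\end{theorem}

For $a\geq 4$, let $\mathcal F_a$ be the family of digraphs whose vertex set can be partitioned into sets $K,Y_1,\dots,Y_{a-1}$, each inducing a complete digraph, such that $|K|=a-1$ and the following hold for some $q\in K$ and all $i$.
\begin{itemize}
\item[(F1)] No arc joins $Y_i$ to $Y_j$ for $j\neq i$.
\item[(F2)] All arcs from $K$ to $Y_i$ have tail $q$, and no arc from $Y_i$ has head $q$.
\item[(F3)] At least $a-2$ arcs enter $Y_i$ and at least $a-2$ arcs leave $Y_i$.
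\item[(F4)] Every vertex of $Y_i$ has out-degree at least $a-2$.
\end{itemize}
For instance, one may take each $Y_i$ of size $a-2$, with all arcs from $q$ to $Y_i$ and all arcs from $Y_i$ to $K\setminus\{q\}$. Up to reversing all arcs, these digraphs are the only exceptions.

\begin{theorem}\label{thm:minus2}
Let $a\geq4$ and let $D$ be a digraph. The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha_2(D)=a$, $\lambda(D)\geq a-2$ and $D$ is not supereulerian.
\item[(ii)] $D$ or its converse belongs to $\mathcal F_a$.
\end{itemize}
\end{theorem}

In particular, Theorem~\ref{thm:minus1} is best possible for every value $\alpha_2\geq4$. One may wonder how much further the arc-connectivity can be lowered. In Section~\ref{sec:complexity} we show that a constant gap is always tractable, whereas a polynomial gap is not.

\begin{theorem}\label{thm:algo}
For every fixed integer $d\geq1$, there is a polynomial-time algorithm which, given a strong digraph $D$ with $\lambda(D)\geq\alpha_2(D)-d$, finds a spanning closed trail of $D$ or reports that there is none.
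\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon>0$, it is NP-complete to decide whether a strong digraph $D$ with $\alpha_2(D)-\lambda(D)\leq\lambda(D)^{\varepsilon}$ is supereulerian.
\end{theorem}

The obstruction in $\mathcal F_a$ is of the following kind. A {\bf barrier} of a digraph is a partition of its vertex set into non-empty sets $R_1,R_2,Y_1,\dots,Y_m$, with $m\geq 1$, such that
\begin{itemize}
\item no arc joins two of the sets $Y_1,\dots,Y_m$, which we call the {\bf cells};
\item no arc goes from $R_2$ to a cell or from a cell to $R_1$;
\item fewer than $m$ arcs go from $R_2$ to $R_1$.
\end{itemize}
Barriers whose cells are single vertices were used by Bang-Jensen, Havet and Yeo~\cite{BHY} to characterize the digraphs without an eulerian factor. Theorems~\ref{thm:minus2} and~\ref{thm:algo} rest on an analogue of their result in which vertices are replaced by strong subdigraphs. A subdigraph is {\bf balanced} if each of its vertices has equal in- and out-degree in it.

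\begin{theorem}\label{thm:enter}
Let $D$ be a strong digraph. Let $Y_1,\dots,Y_m$ be disjoint, pairwise non-adjacent, non-empty sets of vertices, each inducing a strong subdigraph, whose union is not $V(D)$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $D$ has a balanced subdigraph containing, for each $i$, an arc entering $Y_i$.
\item[(ii)] $D$ has a barrier whose cells are among $Y_1,\dots,Y_m$.
\end{itemize}
One can decide in polynomial time which case occurs, and find the subdigraph in case (i).
\end{theorem}

A similar requirement, that each of several sets be entered by a balanced multiset of arcs, appears in Svensson's work on the asymmetric travelling salesman problem~\cite{Sv}. In our setting each arc may be used only once, so the arcs inside the sets $Y_i$ matter. We deal with this in Section~\ref{sec:enter} by means of submodular functions.

\section{Terminology}

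For notions not defined here we refer to~\cite{BG}. Digraphs are finite and have no loops or parallel arcs, but they may have $2$-cycles. The digraphs in our theorems have at least two vertices. A subdigraph with a single vertex is strong. A digraph is {\bf complete} if any two of its vertices form a $2$-cycle. The {\bf converse} of a digraph is obtained by reversing all its arcs.

Let $D=(V,A)$ be a digraph and let $X,X'\subseteq V$. We write $\induce{D}{X}$ for the subdigraph induced by $X$, and $d(X,X')$ for the number of arcs with tail in $X$ and head in $X'$. We put $d_D^+(X)=d(X,V\setminus X)$ and $d_D^-(X)=d(V\setminus X,X)$. Thus $\lambda(D)$ is the minimum of $d_D^+(X)$ over all non-empty proper subsets $X$ of $V$. Two disjoint sets are {\bf non-adjacent} if no arc joins them. In a balanced subdigraph, every set is entered and left by the same number of arcs. By Euler's theorem, $D$ is supereulerian if and only if it has a connected spanning balanced subdigraph.

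For a function $z$ on a set $W$ and $X\subseteq W$, we write $z(X)=\sum_{v\in X}z(v)$. A function $g$ on the subsets of $W$ is {\bf submodular} if
\[
g(X)+g(X')\geq g(X\cap X')+g(X\cup X')\qquad\text{for all } X,X'\subseteq W.
\]
The function $d_D^+$ is submodular.

We use three standard results, each of which comes with a polynomial-time algorithm. The first allows parallel arcs.

\begin{theorem}[Edmonds~\cite{E73}]\label{thm:branch}
Let $r$ be a vertex of a directed multigraph. There are $k$ arc-disjoint out-branchings rooted at $r$ if and only if every non-empty set of vertices avoiding $r$ is entered by at least $k$ arcs.
\end{theorem}

\begin{theorem}[Gale~\cite{Ga}]\label{thm:gale}
Let $D=(V,A)$ be a digraph and let $z:V\to\mathbb Z$ satisfy $z(V)=0$. There is a spanning subdigraph $H$ with $d_H^+(v)-d_H^-(v)=z(v)$ for all $v$ if and only if $z(X)\leq d_D^+(X)$ for all $X\subseteq V$.
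\end{theorem}

The third result is the integer decomposition of a sum of base polyhedra, applied to the zero vector. It follows from the polymatroid intersection theorem; see~\cite[Chapters 44--47]{Sch}.

\begin{theorem}[Edmonds~\cite{E70}]\label{thm:sum}
Let $g_0,\dots,g_m$ be integer-valued submodular functions on the subsets of a finite set $W$, with $g_i(\emptyset)=g_i(W)=0$ for all $i$. Suppose that $\sum_i g_i(X)\geq0$ for all $X\subseteq W$. Then there are functions $z_0,\dots,z_m:W\to\mathbb Z$ such that $\sum_i z_i=0$, and $z_i(W)=0$ and $z_i(X)\leq g_i(X)$ for all $i$ and all $X\subseteq W$.

If the $g_i$ can be evaluated in polynomial time, then one can find in polynomial time either such functions or a set $X$ with $\sum_i g_i(X)<0$.
\end{theorem}

\section{Symmetric components}\label{sec:sym}

Let $B(D)$ be the graph on $V(D)$ whose edges are the pairs forming a $2$-cycle of $D$. This is essentially the symmetric core studied in~\cite{LYLZ}. The vertex sets of the connected components of $B(D)$ are the {\bf symmetric components} of $D$. Each of them induces a strong subdigraph. We denote their number by $s(D)$.

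The parameter $\alpha_2(D)$ is the independence number of $B(D)$, which is additive over components. This gives the following.

\begin{proposition}\label{prop:s}
We have $s(D)\leq\alpha_2(D)$, with equality if and only if every symmetric component induces a complete digraph.
\end{proposition}

For a subdigraph or a set of arcs $H$ of $D$, let $Q(H)$ be the graph whose vertices are all the symmetric components of $D$, two of them being adjacent when an arc of $H$ joins them. We denote the matching number of $Q(D)$ by $\nu(D)$. If $D$ is strong, then $Q(D)$ is connected.

Merging balanced subdigraphs along $2$-cycles is a standard device (see for example~\cite{BHY}). We use it in the following form.

\begin{lemma}\label{lem:merge}
A digraph $D$ is supereulerian if and only if it has a balanced subdigraph $H$ such that $Q(H)$ is connected.
\end{lemma}

\begin{proof}
A spanning closed trail gives such a subdigraph. Conversely, given $H$, add all missing vertices, and add every $2$-cycle of $D$ that has no arc in $H$. The resulting subdigraph is balanced. It contains at least one arc of every $2$-cycle, so each symmetric component lies in one of its connected components. As $Q(H)$ is connected, the whole subdigraph is connected.
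\end{proof}

The next lemma is a well-known consequence of Theorem~\ref{thm:branch}. We include the short proof.

\begin{lemma}\label{lem:arcs}
Every non-empty set of at most $\lambda(D)$ arcs of a digraph $D$ is contained in a closed trail.
\end{lemma}

\begin{proof}
Let $M=\{u_1v_1,\dots,u_kv_k\}$ with $k\leq\lambda(D)$. Delete $M$, and add a new vertex $r$ and the $k$ arcs $rv_1,\dots,rv_k$, some of which may be parallel. The set $V(D)$ is now entered by $k$ arcs. For a non-empty proper subset $X$ of $V(D)$, each deleted arc $u_iv_i$ entering $X$ has been replaced by the arc $rv_i$, which also enters $X$. So $X$ is still entered by at least $k$ arcs.

By Theorem~\ref{thm:branch}, there are $k$ arc-disjoint out-branchings rooted at $r$. Each uses exactly one arc leaving $r$. The one using $rv_i$ contains a $(v_i,u_{i+1})$-path, where indices are taken modulo $k$. These paths and the arcs of $M$ form a closed trail.
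\end{proof}

\begin{corollary}\label{cor:cover}
Let $D$ be a strong digraph. If $\lambda(D)\geq s(D)-\nu(D)$, then $D$ is supereulerian.
\end{corollary}

\begin{proof}
If $s(D)=1$, apply Lemma~\ref{lem:merge} with $H$ having no arcs. Otherwise, take a maximum matching of $Q(D)$ and one more edge at each vertex it misses. These $s(D)-\nu(D)$ edges cover all vertices of $Q(D)$. Choose an arc of $D$ for each of them. By Lemma~\ref{lem:arcs}, some closed trail $H$ contains the chosen arcs. It meets every symmetric component, so $Q(H)$ is connected and Lemma~\ref{lem:merge} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minus1}]
By Lemma~\ref{lem:merge} we may assume that $s(D)\geq2$. Then $\nu(D)\geq1$, and Proposition~\ref{prop:s} gives $s(D)-\nu(D)\leq\alpha_2(D)-1\leq\lambda(D)$. The result follows from Corollary~\ref{cor:cover}.
\end{proof}

\section{Balanced subdigraphs entering prescribed sets}\label{sec:enter}

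We begin with the easy half of Theorem~\ref{thm:enter}.

\begin{proposition}\label{prop:barrier}
No balanced subdigraph enters every cell of a barrier. In particular, a digraph with a barrier is not supereulerian.
\end{proposition}

\begin{proof}
Suppose that a balanced subdigraph $H$ enters all $m$ cells. Then it also leaves each of them, necessarily by an arc with head in $R_2$. Hence $d_H^+(R_2)=d_H^-(R_2)\geq m$. But every arc leaving $R_2$ has its head in $R_1$, and there are fewer than $m$ such arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enter}]
By Proposition~\ref{prop:barrier}, (i) and (ii) cannot both hold. Let $W=V(D)\setminus(Y_1\cup\dots\cup Y_m)$ and $D_0=\induce{D}{W}$. For $i\geq1$, let $D_i$ be the digraph on $W\cup Y_i$ formed by the arcs with at least one end in $Y_i$. As the sets $Y_i$ are pairwise non-adjacent, the arc sets of $D_0,\dots,D_m$ partition $A(D)$.

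For $i\geq 1$, let $N_i^-$ be the set of vertices of $W$ with an arc to $Y_i$, and $N_i^+$ the set of those with an arc from $Y_i$. Both are non-empty because $D$ is strong. For $X\subseteq W$, define
\[
c_i(X)=\min_{Z\subseteq Y_i}d^+_{D_i}(X\cup Z),
\qquad
e_i(X)=\begin{cases}1&\text{if $N_i^+\subseteq X$ and $N_i^-\cap X=\emptyset$,}\\
0&\text{otherwise.}\end{cases}
\]
Put $g_i=c_i-e_i$ for $i\geq1$, and $g_0=c_0=d^+_{D_0}$. For $i\geq 1$ we have
\begin{equation}\label{eq:zero}
c_i(X)=0\quad\text{if and only if}\quad N_i^-\cap X=\emptyset\ \text{ or }\ N_i^+\subseteq X.
\end{equation}
Indeed, in these two cases we may take $Z=\emptyset$ and $Z=Y_i$, respectively. If neither occurs, then $D_i$ contains a path from $X$ to $W\setminus X$, because $\induce{D}{Y_i}$ is strong. This path leaves $X\cup Z$ for every $Z\subseteq Y_i$. It follows from \eqref{eq:zero} and the definitions that $g_i(\emptyset)=g_i(W)=0$ for all $i\geq 0$.

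\begin{claim}\label{cl:sub}
Each $g_i$ is submodular.
\end{claim}

\begin{subproof}
This is clear for $i=0$. Let $i\geq1$ and $X,X'\subseteq W$, and let $Z,Z'$ attain the minima defining $c_i(X)$ and $c_i(X')$. The submodular inequality for $d^+_{D_i}$, applied to $X\cup Z$ and $X'\cup Z'$, shows that $c_i$ is submodular. So we are done whenever
\begin{equation}\label{eq:e}
e_i(X)+e_i(X')\leq e_i(X\cap X')+e_i(X\cup X').
\end{equation}
Inequality \eqref{eq:e} holds if $e_i(X)=e_i(X')$. We may therefore assume that $e_i(X)=1$ and $e_i(X')=0$. If $N_i^+\subseteq X'$, then $e_i(X\cap X')=1$. If $N_i^-\cap X'=\emptyset$, then $e_i(X\cup X')=1$. In both cases \eqref{eq:e} holds.

In the remaining case, \eqref{eq:zero} gives $c_i(X')\geq1$ and $c_i(X)=0$, so $g_i(X)+g_i(X')\geq0$. Moreover $X\cap X'$ avoids $N_i^-$ and $X\cup X'$ contains $N_i^+$. Thus $c_i$ vanishes on both sets, and $g_i(X\cap X')+g_i(X\cup X')\leq0$.
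\end{subproof}

\begin{claim}\label{cl:neg}
If $\sum_{i=0}^m g_i(X)<0$ for some $X\subseteq W$, then (ii) holds.
\end{claim}

\begin{subproof}
Let $I=\{i\geq1\mid e_i(X)=1\}$. By \eqref{eq:zero}, $g_i(X)=-1$ for $i\in I$. For all other $i$, including $i=0$, we have $g_i(X)=c_i(X)\geq 0$. Hence $I\neq\emptyset$ and $\sum_{i\notin I}c_i(X)<|I|$.

For each $i\geq1$ outside $I$, let $Z_i$ attain the minimum defining $c_i(X)$. Let $R_2$ be the union of $X$ and these sets $Z_i$. Let $R_1$ consist of the vertices that lie neither in $R_2$ nor in a set $Y_i$ with $i\in I$.

For $i\in I$ we have $N_i^+\subseteq R_2$ and $N_i^-\subseteq R_1$. So $R_1$ and $R_2$ are non-empty, and there is no arc from $R_2$ to $Y_i$ or from $Y_i$ to $R_1$. The digraph $D_i$ contains no arc from $R_2$ to $R_1$ if $i\in I$, and exactly $c_i(X)$ such arcs otherwise. Therefore $d(R_2,R_1)<|I|$, and we have a barrier with cells $Y_i$, $i\in I$.
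\end{subproof}

We may now assume that $\sum_i g_i(X)\geq0$ for all $X\subseteq W$. Let $z_0,\dots,z_m$ be given by Theorem~\ref{thm:sum}. For $i\geq1$, extend $z_i$ by zero on $Y_i$. For $X\subseteq W$ and $Z\subseteq Y_i$,
\[
z_i(X\cup Z)=z_i(X)\leq g_i(X)\leq c_i(X)\leq d^+_{D_i}(X\cup Z).
\]
Also $z_0(X)\leq d^+_{D_0}(X)$. By Theorem~\ref{thm:gale}, each $D_i$ has a spanning subdigraph $H_i$ in which out-degree minus in-degree equals $z_i$.

Let $i\geq1$. If $z_i$ is not identically zero, then $H_i$ has an arc with an end in $W$, that is, an arc between $W$ and $Y_i$. Suppose that $z_i$ is identically zero. Then $g_i(N_i^+)\geq0$. Since $c_i(N_i^+)=0$, this gives $e_i(N_i^+)=0$, so there is a vertex $w\in N_i^+\cap N_i^-$. As $\induce{D}{Y_i}$ is strong, $D_i$ has a cycle through $w$ whose other vertices lie in $Y_i$. We take the arcs of this cycle as the arcs of $H_i$, which leaves $z_i$ unchanged.

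The union of $H_0,\dots,H_m$ is balanced because $\sum_i z_i=0$. It contains an arc between $W$ and $Y_i$ for every $i\geq1$, so it enters every $Y_i$. Thus (i) holds.

Finally, each $c_i(X)$ is obtained by one minimum cut computation. Hence the algorithms of Theorems~\ref{thm:gale} and~\ref{thm:sum} carry out this proof in polynomial time.
\end{proof}

\begin{corollary}\label{cor:star}
Let $D$ be a strong digraph such that $Q(D)$ is a star with centre $K$ and leaves $Y_1,\dots,Y_m$. Then $D$ is supereulerian if and only if it has no barrier whose cells are among $Y_1,\dots,Y_m$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:barrier}. If there is no such barrier, Theorem~\ref{thm:enter} gives a balanced subdigraph $H$ with an arc from $K$ to each $Y_i$. Then $Q(H)$ is connected and Lemma~\ref{lem:merge} applies.
\end{proof}

\section{Digraphs with $\lambda\geq\alpha_2-2$}\label{sec:charac}

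\begin{proof}[Proof of Theorem~\ref{thm:minus2}]
We first show that (ii) implies (i). Statement (i) is invariant under taking the converse, so let $D\in\mathcal F_a$. By (F1) and (F2), the symmetric components of $D$ are $K,Y_1,\dots,Y_{a-1}$. Hence $\alpha_2(D)=a$ by Proposition~\ref{prop:s}. The sets $R_1=\{q\}$ and $R_2=K\setminus\{q\}$ satisfy $d(R_2,R_1)=a-2$, so they form a barrier with the $a-1$ cells $Y_i$. By Proposition~\ref{prop:barrier}, $D$ is not supereulerian.

It remains to check that $d_D^+(X)\geq a-2$ for every non-empty proper subset $X$ of $V(D)$. Say that $X$ {\bf splits} a set $S$ if both $S\cap X$ and $S\setminus X$ are non-empty. If $X$ splits a set $S$ inducing a complete digraph, then at least $|S|-1$ arcs of $\induce{D}{S}$ leave $X$. By (F2) and (F3), each $Y_i$ has at least $a-2$ vertices. We may thus assume that $X$ does not split $K$, and that it splits no $Y_i$ with more than $a-2$ vertices.

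Suppose that $X$ splits some $Y_i$ with $|Y_i|=a-2$. At least $a-3$ arcs of $\induce{D}{Y_i}$ leave $X$, and we need one more. If $K\subseteq X$, we use an arc from $q$ to $Y_i\setminus X$, which exists because $q$ dominates all of $Y_i$ by (F2) and (F3). If $K\cap X=\emptyset$, we use an arc from $Y_i\cap X$ to $K$, which exists by (F1) and (F4).

If $X$ splits no $Y_i$, then it contains exactly one of $K$ and $Y_i$ for some $i$, and (F3) gives the bound.

\medskip

Let us now prove that (i) implies (ii). As $\lambda(D)\geq 2$, the digraph $D$ is strong. By Lemma~\ref{lem:merge} we have $s(D)\geq2$, and so $\nu(D)\geq1$. Corollary~\ref{cor:cover} and Proposition~\ref{prop:s} give
\[
a-1\leq\lambda(D)+1\leq s(D)-\nu(D)\leq a-1 .
\]
Hence $s(D)=a$ and $\nu(D)=1$. By Proposition~\ref{prop:s}, every symmetric component induces a complete digraph. The graph $Q(D)$ is connected, has at least four vertices, and has no two disjoint edges, so it is a star. Let $K$ be its centre and $Y_1,\dots,Y_{a-1}$ its leaves. Then (F1) holds.

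By Corollary~\ref{cor:star}, $D$ has a barrier whose cells are $m$ of the leaves. Let $R_1$ and $R_2$ be its other two sets. Then
\[
a-2\leq d_D^+(R_2)=d(R_2,R_1)<m\leq a-1 .
\]
So all the leaves are cells, $K=R_1\cup R_2$, and $|R_1||R_2|=d(R_2,R_1)=a-2$.

A vertex of $R_2$ has all its out-neighbours in $K$, and it has at least $a-2$ of them. Therefore $|R_1|+|R_2|-1\geq|R_1||R_2|$, that is,
\[
(|R_1|-1)(|R_2|-1)\leq0 .
\]
Thus one of $R_1,R_2$ is a singleton, and $|K|=a-1$. Passing to the converse exchanges the roles of $R_1$ and $R_2$, so we may assume that $R_1=\{q\}$. Now (F2) follows from the definition of a barrier, while (F3) and (F4) follow from $\lambda(D)\geq a-2$.
\end{proof}

\section{Larger gaps between $\alpha_2$ and $\lambda$}\label{sec:complexity}

\subsection{A constant gap}

The algorithm below never computes $\alpha_2(D)$. It uses only the weaker assumption $\lambda(D)\geq s(D)-d$.

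\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute $\lambda(D)$, the graph $Q(D)$ and a maximum matching of $Q(D)$, and write $\nu=\nu(D)$. If $\lambda(D)\geq s(D)-\nu$, the proof of Corollary~\ref{cor:cover} constructs a spanning closed trail. So assume that $\nu<s(D)-\lambda(D)\leq d$. In particular $s(D)\geq 2$ and $\nu\geq1$.

Call a symmetric component a {\bf hub} if it is covered by the matching. There are $2\nu$ hubs, and the other components are pairwise non-adjacent. A {\bf connector} is a set $M$ of at most $4\nu-2$ arcs, each joining two distinct symmetric components, such that all hubs lie in one connected component of $Q(M)$. For a connector $M$, let $\mathcal Y_M$ be the set of symmetric components that are not hubs and contain no end of an arc of $M$.

\begin{claim}\label{cl:conn}
$D$ is supereulerian if and only if, for some connector $M$, there is a balanced subdigraph that contains $M$ and enters every member of $\mathcal Y_M$.
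\end{claim}

\begin{subproof}
Let $H$ be such a subdigraph. All hubs lie in one connected component of $Q(H)$. Every other symmetric component is joined by an arc of $H$ to another symmetric component, which must be a hub. So $Q(H)$ is connected, and $D$ is supereulerian by Lemma~\ref{lem:merge}.

Conversely, let $H$ be a connected spanning balanced subdigraph of $D$. Let $T$ be a minimal subtree of $Q(H)$ containing all hubs, and let $p$ be the number of its other vertices. These $p$ vertices are pairwise non-adjacent and have degree at least $2$ in $T$. Hence $2p\leq|E(T)|=2\nu+p-1$, and so $|E(T)|\leq4\nu-2$. Choosing one arc of $H$ for each edge of $T$ gives a connector $M$. The subdigraph $H$ contains $M$ and enters every member of $\mathcal Y_M$.
\end{subproof}

Given a connector $M$, subdivide each of its arcs once. The resulting digraph is strong. The members of $\mathcal Y_M$, together with the new vertices taken as singletons, are pairwise non-adjacent sets that induce strong subdigraphs and avoid the hubs. A balanced subdigraph entering all these sets corresponds to a balanced subdigraph of $D$ that contains $M$ and enters every member of $\mathcal Y_M$. By Theorem~\ref{thm:enter}, we can find one in polynomial time or show that none exists.

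There are $|V(D)|^{O(d)}$ connectors, and we try them all. If one succeeds, the proof of Lemma~\ref{lem:merge} produces a spanning closed trail. Otherwise $D$ is not supereulerian, by Claim~\ref{cl:conn}.
\end{proof}

\subsection{A polynomial gap}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP. We reduce from the hamiltonian path problem for digraphs. Let $G_0$ be an instance. Form $G$ by replacing each vertex $v$ by an arc $v^-v^+$, and each arc $uv$ by the arc $u^+v^-$.

\begin{claim}\label{cl:trail}
$G_0$ has a hamiltonian path if and only if $G$ has a spanning trail, open or closed.
\end{claim}

\begin{subproof}
A hamiltonian path of $G_0$ gives one of $G$. Conversely, let $T$ be a spanning trail of $G$. If $T$ uses every arc $v^-v^+$, the order in which it does so is a hamiltonian path of $G_0$. Suppose that $T$ misses $v^-v^+$. Then $T$ starts at $v^+$ and ends at $v^-$, so it uses $u^-u^+$ for every $u\neq v$. The vertex $v$, followed by the other vertices in the order of these arcs, is a hamiltonian path of $G_0$.
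\end{subproof}

Let $p=|V(G)|$ and $k=(p+1)^{\lceil1/\varepsilon\rceil}$. Take the disjoint union of $G$, a set $L$ of $k-1$ isolated vertices, and two complete digraphs of order $k+1$ with vertex sets $R_1$ and $R_2$. Put $U=V(G)\cup L$. Add all arcs from $R_1$ to $U$, all arcs from $U$ to $R_2$, and $k$ pairwise disjoint arcs from $R_2$ to $R_1$. The resulting digraph $D$ has polynomial size.

Let $X$ be a non-empty proper subset of $V(D)$. If $X$ splits $R_1$ or $R_2$, or if it contains $R_2$ and avoids $R_1$, then $d_D^+(X)\geq k$. In every other case, either some vertex of $U\setminus X$ receives $k+1$ arcs from $R_1\subseteq X$, or some vertex of $U\cap X$ sends $k+1$ arcs to $R_2\subseteq V(D)\setminus X$. As $d_D^+(R_2)=k$, we get $\lambda(D)=k$. A set containing no $2$-cycle has at most one vertex in each of $R_1$ and $R_2$, so $\alpha_2(D)\leq|U|+2=k+p+1$. Hence $\alpha_2(D)-\lambda(D)\leq p+1\leq\lambda(D)^{\varepsilon}$.

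Suppose that $D$ has a spanning closed trail. It leaves $R_2$ at most $k$ times, so it uses at most $k$ arcs from $U$ to $R_2$. The vertices of $L$ account for at least $k-1$ of them. Thus it leaves $V(G)$ exactly once, and its part inside $V(G)$ is a spanning trail of $G$.

Conversely, suppose that $G$ has a spanning trail. Denote this trail and the $k-1$ vertices of $L$ by $T_1,\dots,T_k$. Let $y_1x_1,\dots,y_kx_k$ be the arcs from $R_2$ to $R_1$. Then
\[
y_1x_1T_1\,y_2x_2T_2\cdots y_kx_kT_k\,y_1
\]
is a closed trail meeting every symmetric component of $D$. By Lemma~\ref{lem:merge}, $D$ is supereulerian. Together with Claim~\ref{cl:trail}, this completes the reduction.
\end{proof}

The exponent in the running time of our algorithm grows with $d$. We do not know whether this is necessary.

\begin{problem}
Is the recognition of supereulerian digraphs fixed-parameter tractable when parameterized by $\alpha_2(D)-\lambda(D)$?
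\end{problem}

\end{document}
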